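\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Cb}{Cb}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CG}{\mathcal G}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
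\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Very Ampleness and Full Relics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castle and Hasson proved, using Zilber's restricted trichotomy, that a structure $\CM=(M,\dots)$ interpreted in an algebraically closed field defines all constructible relations on $M$ exactly when it is almost strongly minimal and its strongly minimal sets are very ample. We give a short proof. The geometric induction in the original argument is replaced by an elementary observation: an almost strongly minimal structure is internal to a strongly minimal set $Y$ as soon as its strongly minimal subsets are. We also include short proofs of their characterization of very ample strongly minimal relics and of their answer to Martin's question on expansions of the multiplicative group.
\end{abstract}

\maketitle

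\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field. A \emph{$K$-relic} is a structure $\CM=(M,\dots)$ whose universe is an infinite constructible set and whose basic relations are constructible. It is \emph{full} if it defines, with parameters, every constructible relation on $M$. Zilber's restricted trichotomy says that a strongly minimal $K$-relic is either locally modular or interprets an infinite field. This was proved for curves by Hasson and Sustretov \cite{HaSu}, in characteristic zero by Castle \cite{Cas}, and in general by Castle, Hasson and Ye \cite{CHY}.

A relic which interprets a field need not be full: it may, for instance, be a finite cover of the field whose sheets it cannot tell apart. For Zariski geometries, Hrushovski and Zilber \cite{HrZil} exclude such covers by a condition called very ampleness. Castle and Hasson \cite{CH} found a version of this condition for all strongly minimal sets (Definition \ref{D: va}), and used it to characterize fullness. Our purpose is to give a simpler proof of their theorem (see Theorem \ref{T: main}):

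\begin{introtheorem}[{\cite[Theorem 2]{CH}}]\label{T: intro main}
Let $K$ be an algebraically closed field whose strongly minimal relics satisfy the trichotomy. For any $K$-relic $\CM$, the following are equivalent:
\begin{enumerate}
\item $\CM$ is full.
\item $\CM$ is almost strongly minimal, and all of its strongly minimal sets are very ample.
\end{enumerate}
\end{introtheorem}

We keep the trichotomy as a hypothesis, as in \cite{CH}, although by \cite{CHY} it always holds. In the strongly minimal case one obtains the following (Corollary \ref{C: sm}):

\begin{introtheorem}[{\cite[Theorem 1]{CH}}]\label{T: intro sm}
For a strongly minimal $K$-relic $\CM$ satisfying the trichotomy, the following are equivalent:
\begin{enumerate}
\item $\CM$ is full.
\item $\CM$ is very ample.
\item After removing finitely many points, $\CM$ is isomorphic to an irreducible algebraic curve over $K$ equipped with all of its constructible relations.
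\end{enumerate}
\end{introtheorem}

The substance of Theorem \ref{T: intro main} is the implication (2) $\Rightarrow$ (1). The trichotomy supplies a field $F$, and very ampleness makes each strongly minimal set internal to $F$. The difficulty is to conclude that $M$ is internal to $F$, since each strongly minimal set may need parameters of its own. In \cite[\S 4.4]{CH} this is done by induction on dimension.\footnote{Numbering and comparisons refer to the arXiv version of \cite{CH}.} One takes a finite-to-one map to a power of $F$ with smallest generic fibres, and shows that suitable definable hypersurfaces are almost unions of fibres. One extends this to constructible hypersurfaces by comparing ranks and canonical bases in $\CM$ and in $K$. Finally, hyperplane sections show that the map is generically injective. We are not aware of another proof in the literature.

We show that this step needs neither $K$ nor the field structure of $F$ (Proposition \ref{P: key}). Start from an elementary substructure, and adjoin elements of $F$ one at a time, taking the algebraic closure after each. Every stage is again a model, and every new element of $M$ lies in a strongly minimal set defined over the previous stage. Being a model, the previous stage already contains parameters witnessing the internality of that set. So no parameters are needed beyond the initial model.

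The remaining ingredients are due to Castle and Hasson: the passage from very ampleness to internality, the very ampleness of algebraic curves via hyperplane sections, and the use of Poizat's theorem on definable fields. We prove each of them directly from the definitions. In particular, we need no theory of very ample families or of reducible very ample curves, and no result of \cite{CH} is assumed.

For completeness, we end with the main application in \cite{CH}, which answers a question of Martin \cite{Martin} and extends a theorem of Marker and Pillay \cite{MaPi} (Theorem \ref{T: groups}):

\begin{introtheorem}[{\cite[Theorem 3]{CH}}]\label{T: intro groups}
Let $G$ be a divisible algebraic group of dimension one over $K$. No structure lies strictly between the group $G$ with its endomorphisms and the full structure induced on $G$ by $K$.
\end{introtheorem}

Here we claim no new idea. We follow the later treatment of divisible groups in \cite[\S 2]{CHAV}, which avoids the results of \cite{CH} on large families and non-affine plane curves. Those results are not reproved in this paper.

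\section{Notation and preliminaries}

We work in a sufficiently saturated, totally transcendental structure $\CM$; see \cite{PillayBook} for background. Definable sets, $\acl$ and $\dcl$ are taken in $\CM^{\mathrm{eq}}$, and definable sets may use parameters. The letters $A,B$ denote small parameter sets, and a \emph{model} is a small elementary substructure of $\CM^{\mathrm{eq}}$. Thus any model $N$ satisfies $N=\acl(N)=\dcl(N\cap M)$. We write $\dim$ for Morley rank.

Two strongly minimal sets $X,Y$ are \emph{non-orthogonal} if, over some $B$ defining both, each generic element of $X$ is interalgebraic with an element of $Y$. Any larger $B$ then works as well. The structure $\CM$ is \emph{almost strongly minimal} if $M\sub\acl(B\cup Y)$ for some $B$ and some strongly minimal $Y$. In that case any two strongly minimal sets are non-orthogonal, so any of them can serve as $Y$.

A definable set $X$ is \emph{internal} to an infinite definable set $Y$ if there is a definable surjection from a definable subset of some $Y^n$ onto $X$. By compactness, this holds if and only if $X\sub\dcl(B\cup Y)$ for some $B$. If $X$ is strongly minimal and $X,Y$ are $B$-definable, it is enough that $\dcl(B\cup Y)$ contain one element of $X$ generic over $B$, as it then contains all but finitely many.

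\begin{remark}\label{R: over model}
If $X$ is internal to $Y$ and both are definable over a model $N$, then $X\sub\dcl(N\cup Y)$. Indeed, that a given formula defines a surjection from a subset of $Y^n$ onto $X$ is a first order condition over $N$ on its parameters. So these parameters can be found in $N$.
\end{remark}

Relics inherit total transcendence and elimination of $\exists^\infty$ from $K$. In particular, the universe of any relic has a strongly minimal subset. As in \cite{CH}, we may replace $K$ by a saturated elementary extension and extend the relic accordingly. This does not affect fullness: it descends by elementarity, and it ascends because a constructible family of relations on $M$ can be parametrized by tuples from $M$.

A strongly minimal set \emph{satisfies the trichotomy} if its induced structure is locally modular or interprets an infinite field. Beyond basic stability theory, Theorems \ref{T: intro main} and \ref{T: intro sm} use only the following theorem of Poizat.

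\begin{fact}[{\cite[Theorem 4.15]{Poizat}}]\label{F: poizat}
An infinite field $F$ interpretable in $K$ is $K$-definably isomorphic to $K$.
\end{fact}

In particular, $F$ is strongly minimal in any $K$-relic interpreting it, and every $K$-definable relation on $F$ is definable from the field operations of $F$.

\section{Very Ample Strongly Minimal Sets}

\subsection{The Definition}

By a \emph{plane curve} in a strongly minimal set $X$ we always mean a strongly minimal set $C\sub X^2$. We write $\Cb(C)$ for the canonical base of its global generic type. If $B$ contains $\Cb(C)$, a \emph{generic of $C$ over $B$} is a realization of the restriction of that type to $B$.

\begin{definition}[{\cite[\S 3.1]{CH}}]\label{D: va}
Let $X$ be an $A$-definable strongly minimal set. A plane curve $C$ in $X$, with $c=\Cb(C)$, is \emph{very ample over $A$} if $z$ forks with $c$ over $Ay$ whenever $y\neq z$ are generics of $C$ over $Ac$. The set $X$ is \emph{very ample} if such a curve exists for some $A$.
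\end{definition}

\begin{lemma}\label{L: nlm}
A very ample strongly minimal set is not locally modular.
\end{lemma}
\begin{proof}
A locally modular set is 1-based. In the notation above this gives $c\in\acl(Ay)$, so nothing forks with $c$ over $Ay$.
\end{proof}

\subsection{Algebraic Curves}

The basic examples come from hyperplane sections, as in \cite[\S 3.5]{CH}.

\begin{proposition}\label{P: curves}
In the field $K$, every strongly minimal set $X\sub K^n$ is very ample.
\end{proposition}
\begin{proof}
Let $X$ be $A$-definable. Take $x$ generic in $X^2\sub K^{2n}$ over $A$, take $u$ generic in $K^{2n}$ over $Ax$, and put $t=(u,u\cdot x)$, where $\cdot$ is the dot product. Then:
\begin{equation}\tag{$*$}\label{E: fork}
\text{if $y\neq z$ realize $\tp(x/At)$, then $z$ forks with $t$ over $Ay$.}
\end{equation}
Indeed, $\dim(u/Ay)=2n$, whereas the equation $u\cdot(y-z)=0$ gives $\dim(u/Ayz)<2n$.

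Since $\dim(x/Au)=2$, we have $\dim(x/At)\in\{1,2\}$. If the value were $2$, independent realizations $y,z$ of $\tp(x/At)$ would satisfy $\dim(z/Aty)=2=\dim(z/A)$, contrary to \eqref{E: fork}. So $\stp(x/At)$ is the generic type of a plane curve $C$ in $X$. Let $c=\Cb(C)\in\acl(At)$.

Let $y\neq z$ be generics of $C$ over $Ac$. Moving $(y,z)$ by an automorphism over $Ac$, we may assume that $yz\ind_{Ac}t$. Then $y$ and $z$ realize $\tp(x/At)$, and $z\ind_{Acy}t$. If also $z\ind_{Ay}c$, transitivity would contradict \eqref{E: fork}. Hence $C$ is very ample over $A$.
\end{proof}

\section{Internality}

The results of this section hold in any totally transcendental structure, and involve no field.

\subsection{Strongly Minimal Sets}

The following is \cite[Proposition 4.1]{CH}. An argument in terms of types is also outlined in a remark in \cite[\S 2]{CDH}.

\begin{proposition}\label{P: va internal}
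A very ample strongly minimal set $X$ is internal to every strongly minimal set $Y$ non-orthogonal to it.
\end{proposition}
\begin{proof}
Let $C\sub X^2$ be very ample over $A$, let $c=\Cb(C)$, and let $B\supseteq A$ witness non-orthogonality. Replacing $C$ by an $A$-conjugate, we may assume that $c\ind_AB$. Let $x$ be a generic of $C$ over $Bc$. Then $cx\ind_AB$, and therefore $c\ind_{Ax}\acl(Bx)$.

Each coordinate of $x$ is algebraic or generic over $B$, so there is a tuple $y$ from $Y$ with $\acl(Bx)=\acl(By)$. Suppose $x'$ realizes $\tp(x/Bcy)$. Then $x'$ is a generic of $C$ over $Ac$. Moreover $x'\in\acl(By)=\acl(Bx)$, so $x'\ind_{Ax}c$. By very ampleness, $x'=x$.

Thus $x\in\dcl(Bcy)$. Some coordinate of $x$ is generic in $X$ over $Bc$, so $X$ is internal to $Y$.
\end{proof}

\subsection{Almost Strongly Minimal Structures}

We come to the main point. We first recall a familiar property of almost strongly minimal structures.

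\begin{lemma}\label{L: models}
Let $Y$ be a strongly minimal set definable over a model $N_0$, and suppose that $M\sub\acl(N_0\cup Y)$. Then every small algebraically closed set $N\supseteq N_0$ is a model.
\end{lemma}
\begin{proof}
By the Tarski--Vaught test, we must show that every non-empty $N$-definable set $Z$ meets $N$. If $Z\sub Y$, then $Z$ is either finite, and so contained in $N$, or cofinite, and so meets $N_0$. Choosing coordinates one at a time gives the case $Z\sub Y^n$.

In general, an element of $Z$ is algebraic over $N_0$ and a tuple from $Y$. So there is a formula $\phi(x,y)$ over $N_0$, all of whose instances $\phi(x,b)$ have finitely many solutions, such that
\[
\{b\in Y^n:\phi(x,b)\text{ has a solution in }Z\}
\]
is non-empty. This set is $N$-definable, so it contains a tuple $b$ from $N$. All solutions of $\phi(x,b)$ lie in $\acl(N)=N$, and one of them lies in $Z$.
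\end{proof}

\begin{proposition}\label{P: key}
Let $\CM$ be almost strongly minimal, and let $Y$ be a strongly minimal set. If every strongly minimal subset of $M$ is internal to $Y$, then so is $M$.
\end{proposition}
\begin{proof}
Choose a model $N_0$ over which $Y$ is definable and such that $M\sub\acl(N_0\cup Y)$. Put $D=\dcl(N_0\cup Y)$. It suffices to show that
\[
\acl(N_0b_1\dots b_n)\sub D\qquad\text{for all }b_1,\dots,b_n\in Y,
\]
since then $M\sub D$. We use induction on $n$, the case $n=0$ being clear.

Let $N=\acl(N_0b_1\dots b_{n-1})$ and $N'=\acl(Nb_n)$. Both are models by Lemma \ref{L: models}, and $N\sub D$ by induction. Let $a\in(N'\cap M)\setminus N$. Then $\tp(a/N)$ has Morley rank $1$, and it has degree $1$ because $N$ is a model. So $a$ lies in an $N$-definable strongly minimal subset of $M$. This set is internal to $Y$, so Remark \ref{R: over model} gives $a\in\dcl(N\cup Y)\sub D$. Hence $N'=\dcl(N'\cap M)\sub D$.
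\end{proof}

\begin{remark}
Comparing $\acl(Nb)$ with $\dcl(N\cup Y)$ over a model $N$ is a known way of expressing that almost internality implies internality; see \cite[Lemma 2.6]{BHM}. The point above is that, by Lemma \ref{L: models}, single elements $b$ suffice.
\end{remark}

\section{Full ACF-Relics}

\subsection{Fullness and Interpreted Fields}

We need one more lemma, again essentially from \cite{CH}, which translates between fullness and internality.

\begin{lemma}\label{L: full}
Let $\CM$ be a $K$-relic, with $M\sub K^m$.
\begin{enumerate}
\item If $M$ is internal to an infinite field $F$ interpreted in $\CM$, then $\CM$ is full.
\item If $\CM$ is full, then $\CM$ interprets the field $K$ in such a way that the inclusion $M\to K^m$ is definable, and the definable relations on $K$ are exactly the constructible ones.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g$ be an $\CM$-definable surjection from a subset of $F^k$ onto $M$, and let $Z\sub M^n$ be constructible. Applying $g$ coordinatewise, $g^{-1}(Z)$ is a $K$-definable relation on $F$. By Fact \ref{F: poizat} it is $\CM$-definable, and hence so is its image $Z$.

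(2) Some coordinate projection $\pi:M\to K$ has infinite, hence cofinite, image. So the map $\rho(x,y)=\pi(x)+\pi(y)$ sends $M^2$ onto $K$. By fullness, the equivalence relation of having the same image under $\rho$ is $\CM$-definable, and we identify the quotient with $K$. By fullness again, a subset of $M^i\times K^j$ is $\CM$-definable if and only if its pullback to $M^{i+2j}$ is constructible, that is, if and only if it is itself constructible.
\end{proof}

\subsection{The Characterization}

We can now prove Theorem \ref{T: intro main}. Condition (3) below shows that very ampleness need only be checked for subsets of $M$ itself.

\begin{theorem}\label{T: main}
Let $\CM$ be a $K$-relic, and assume that some strongly minimal $X_0\sub M$ satisfies the trichotomy. The following are equivalent:
\begin{enumerate}
\item $\CM$ is full.
\item $\CM$ is almost strongly minimal, and all strongly minimal sets in $\CM^{\mathrm{eq}}$ are very ample.
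\item $\CM$ is almost strongly minimal, and all strongly minimal subsets of $M$ are very ample.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): Interpret $K$ in $\CM$ as in Lemma \ref{L: full}(2). Then $K$ is strongly minimal and $M$ embeds definably in $K^m$, so $\CM$ is almost strongly minimal. By elimination of imaginaries in $K$, every strongly minimal set in $\CM^{\mathrm{eq}}$ is in definable bijection with a strongly minimal subset of some $K^n$. As $\CM$ induces only the field structure on $K$, Proposition \ref{P: curves} applies.

(2) $\Rightarrow$ (3): This is trivial.

(3) $\Rightarrow$ (1): By Lemma \ref{L: nlm}, $X_0$ is not locally modular, so $\CM$ interprets an infinite field $F$. By Fact \ref{F: poizat}, $F$ is strongly minimal. Every strongly minimal subset of $M$ is non-orthogonal to $F$, and hence internal to $F$ by Proposition \ref{P: va internal}. By Proposition \ref{P: key}, $M$ is internal to $F$. By Lemma \ref{L: full}(1), $\CM$ is full.
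\end{proof}

Theorem \ref{T: intro sm} follows at once:

\begin{corollary}\label{C: sm}
Let $\CM$ be a strongly minimal $K$-relic satisfying the trichotomy. Then conditions (1), (2) and (3) of Theorem \ref{T: intro sm} are equivalent.
\end{corollary}
\begin{proof}
If $M$ is very ample, then $\CM$ interprets an infinite field $F$ by Lemma \ref{L: nlm}. As above, $M$ is internal to $F$ by Proposition \ref{P: va internal}, and $\CM$ is full by Lemma \ref{L: full}(1).

If $\CM$ is full, every constructible subset of $M$ is finite or cofinite. So, up to a finite set, $M$ is an irreducible curve, and by fullness it carries all constructible relations.

Finally, if a cofinite set $M'\sub M$ with its induced structure is isomorphic to such a curve, then $M'$ has a very ample plane curve by Proposition \ref{P: curves}. This is also a very ample plane curve in $M$.
\end{proof}

\section{Divisible Groups}

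\subsection{Internality in Groups}

In a divisible group, translations do the work of a very ample curve. The next lemma is a special case of an argument of Hrushovski; compare \cite[Lemma 4.3]{ZilJac} and \cite[\S 2]{CHAV}. The use of divisibility in its last step is from \cite{CH}.

\begin{lemma}\label{L: group internal}
A strongly minimal divisible abelian group $(G,+)$ is internal to every strongly minimal set $Y$ non-orthogonal to it.
\end{lemma}
\begin{proof}
Non-orthogonality gives a definable $R\sub G\times Y$ with finite fibres in both directions and cofinite projection to $G$. Sending $x$ to the code of the finite set $R_x$, we get a definable finite-to-one map $f:G\to W$, with $W$ internal to $Y$. Consider the subgroup
\[
H=\{h\in G: f(t+h)=f(t)\text{ for all but finitely many }t\}.
\]
Every finite subset of $H$ has a translate inside a fibre of $f$. These fibres have bounded size, so $H$ is finite, say of order $k$.

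By strong minimality there is $r$ such that, for each $h\notin H$, the equation $f(t+h)=f(t)$ has fewer than $r$ solutions. Fix distinct $t_1,\dots,t_r\in G$, and put
\[
g(x)=(f(x+t_1),\dots,f(x+t_r))\in W^r.
\]
If $g(x)=g(x')$ then $x'-x\in H$, so $kx=kx'$. Thus $g(x)\mapsto kx$ is a well defined, definable map from $g(G)\sub W^r$ onto $kG=G$.
\end{proof}

\subsection{Martin's Question}

We use two further published results.

\begin{fact}\label{F: groups}\leavevmode
\begin{enumerate}
\item \textup{(\cite{HrPi})} In a 1-based expansion of a group $G$, every definable subset of $G^n$ is a finite Boolean combination of cosets of definable subgroups.
\item \textup{(\cite{HaSu})} A non-locally modular $K$-relic whose universe is an irreducible algebraic curve interprets an infinite field.
\end{enumerate}
\end{fact}

Let $G$ be a divisible algebraic group of dimension one over $K$. It has no non-trivial finite quotient, so it is connected, and hence commutative and strongly minimal. Let $\CG^{\mathrm{lin}}$ be the group $(G,+)$ expanded by its endomorphisms as an algebraic group. The following gives Theorem \ref{T: intro groups}, and a fortiori its version with all $K$-definable endomorphisms.

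\begin{theorem}\label{T: groups}
A $K$-relic $\CG$ expanding $\CG^{\mathrm{lin}}$ is either full or interdefinable with $\CG^{\mathrm{lin}}$.
\end{theorem}
\begin{proof}
If $\CG$ is not locally modular, it interprets an infinite field $F$ by Fact \ref{F: groups}(2). This field is strongly minimal and non-orthogonal to $G$. By Lemmas \ref{L: group internal} and \ref{L: full}(1), $\CG$ is full.

Suppose $\CG$ is locally modular. Constructible subgroups are closed, so by Fact \ref{F: groups}(1) it suffices to define in $\CG^{\mathrm{lin}}$ every closed connected subgroup $H\leq G^n$. Let $d=\dim H$. Some coordinate projection $\pi:H\to G^d$ is dominant, hence an isogeny, say of degree $k$. Its scheme-theoretic kernel is killed by $k$, so multiplication by $k$ on $H$ factors as $\psi\circ\pi$ for a homomorphism of algebraic groups $\psi:G^d\to H$. Viewed as a map to $G^n$, $\psi$ is a matrix of endomorphisms of $G$. Its image $kH$ is therefore definable in $\CG^{\mathrm{lin}}$.

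Finally, multiplication by $k$ is surjective on $G$, so it has finite kernel. Thus $\dim(kH)=d$, and $kH=H$ by connectedness.
\end{proof}

\end{document}
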